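\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{identity}[theorem]{Identity}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}

\begin{document}

\title[A binomial formula and the supersymmetric $t$--$J$ model]
{A binomial formula for the Jack polynomials with prescribed symmetry and the
dynamics of the supersymmetric $t$--$J$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a product formula for all matrix elements of the species densities
between the ground state and the excited states of the $su(m|n)$
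Calogero--Sutherland model. It holds for every positive coupling and for any
numbers of particles of each species, and it passes to the associated
Haldane--Shastry chains. For the supersymmetric $t$--$J$ model with
inverse-square exchange in zero field, we deduce the thermodynamic limit of the
dynamical charge and spin structure factors at every doping and on the whole
Brillouin zone. These were known below the Fermi momentum. The results follow
from a binomial formula for the Jack polynomials with prescribed symmetry, a
family that includes the Jack polynomials in superspace.
\end{abstract}

\maketitle

\section{Introduction}

Let $x_1,\dots,x_N$ be variables on the unit circle. Cut $\{1,\dots,N\}$ into
consecutive blocks $I_1,\dots,I_K$ of sizes $N_1,\dots,N_K\geq1$, write $s(i)=s$
for $i\in I_s$, and declare each \emph{colour} $s$ to be fermionic or bosonic.
Let $\F$ be the space of Laurent polynomials that are antisymmetric in each
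fermionic block and symmetric in each bosonic block. With one colour of each
kind, the polynomials in $\F$ are the symmetric polynomials in superspace of a
given fermionic degree.

Let $k=1/\alpha>0$, and let $\mathcal K_{ij}$ exchange $x_i$ and $x_j$. The
Calogero--Sutherland model with these colours has the Hamiltonian
\begin{equation}\label{H}
H=\sum_i(x_i\partial_i)^2+k\sum_{i<j}\left(\frac{x_i+x_j}{x_i-x_j}
(x_i\partial_i-x_j\partial_j)+\frac{2(1-\mathcal K_{ij})}{|x_i-x_j|^2}\right).
\end{equation}
It is symmetric for the scalar product $\langle\cdot,\cdot\rangle$ on $\F$
defined by the probability density proportional to $\prod_{i<j}|x_i-x_j|^{2k}$.
Let $\F^\circ$ be the restriction of $\F$ to the points whose coordinates are
the $N$-th roots of unity in some order, with the uniform measure. The
corresponding chain is
\begin{equation}
H^\circ=\sum_{i<j}\frac{2(1-\mathcal K_{ij})}{|x_i-x_j|^2}
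\qquad\text{acting on }\F^\circ .
\end{equation}
Two fermionic colours give the Haldane--Shastry antiferromagnet. Adding one
bosonic colour for the holes gives the supersymmetric $t$--$J$ model of Kuramoto
and Yokoyama \cite{KY}.

The eigenfunctions of $H$ are the Jack polynomials with prescribed symmetry
\cite{BDF}, and in particular the Jack polynomials in superspace \cite{DLM}. The
main physical use of such a basis is to compute dynamical correlations of the
densities
\begin{equation}
p_r^{(s)}=\sum_{i\in I_s}x_i^r
\end{equation}
in the ground state $\Psi$. This takes the norms of the basis elements, which
are known, and the expansion of $p_r^{(s)}\Psi$, which is the difficulty.

For one colour the computation was done by Ha \cite{Ha} and by Lesage, Pasquier
and Serban \cite{LPS}. Uglov \cite{U} treated the singlet state of two fermionic
colours, and \cite{YSAK} extended this to the singlet state of $K$ colours. The
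spin-$\frac12$ chain in zero field is due to Haldane and Zirnbauer \cite{HZ}. In
all these cases $\Psi$ can be identified with the symmetric polynomial $1$. This
fails in general once holes or a magnetization are present. The supports of the
spectral functions were then studied numerically in \cite{HH,TH}. Exact density
correlations of the $t$--$J$ model were obtained for momenta below the Fermi
momentum \cite{AYSK1,AYSK2,AS}, and we know of no formula beyond it. See
\cite{KK} for a survey.

This article removes the restrictions on the colours, the filling and the
momentum. We show that $\Psi\prod_i(1-x_i)^\sigma$ expands in the eigenbasis
with coefficients that factor completely (Theorem~\ref{main}). The derivative at
$\sigma=0$ gives every form factor of every $p_r^{(s)}$ (Corollary~\ref{ff}).
The limit $k\to\infty$ does the same for all the chains, with any magnetization
(Theorem~\ref{chain}). In one special case, the leading coefficient in $\sigma$
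is the normalization formula of Lapointe, Le Borgne and Nadeau \cite{LLN}.

We state here the outcome for the $t$--$J$ model. Take fermionic colours $1,2$
and a bosonic colour $3$, with $N_1=N_2=M$. A ground state of $H^\circ$, of
energy $E_0$, is
\[
\Psi=\prod_{s=1,2}\ \prod_{i<j\text{ in }I_s}(x_j-x_i)\,
\prod_{i\in I_3}x_i^{\lfloor (M-1)/2\rfloor}.
\]
The charge and spin densities are $O^\pm_r=p_r^{(1)}\pm p_r^{(2)}$. If $\pi_E$
denotes the spectral projections of $H^\circ$, their structure factors are the
measures
\begin{equation}
\mu_N^\pm=\frac1{N^2}\sum_{r=1}^{N-1}\sum_E
\frac{\|\pi_EO_r^\pm\Psi\|^2}{\|\Psi\|^2}\,
\delta_{\left(2\pi r/N,\ \pi^2(E-E_0)/N^2\right)}
\end{equation}
in the variables $(Q,\omega)\in(\mathbb R/2\pi\Z)\times\mathbb R$. For $0<h<1$
put
\[
F=\frac{|z_1-z_2|\,(h^2-v^2)}{\prod_{i=1,2}(z_i-v)^2\sqrt{z_i^2-h^2}},\qquad
G=\frac1{|u_1-u_2|\sqrt{(1-u_1^2)(1-u_2^2)}} .
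\]
Consider the following five domains, each with a density and a multiset $V$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l|l}
&\text{domain}&\text{density}&V\\ \hline
\mathrm A& h<u_1<u_2<1 & G&\emptyset\\
\mathrm B& |v|<h<z_1<z_2<1 & F/4&\{v,v\}\\
\mathrm C& |u_1|<h<z_1<u_2<1 &
\dfrac{2G\sqrt{h^2-u_1^2}}{\pi|z_1-u_1|\sqrt{z_1^2-h^2}}&\{u_1\}\\
\mathrm D& |v|<h<z_1<u_1<z_2<u_2<1 & FG/\pi^2&\{v,v\}\\
\mathrm E& -1<u_1<z_1<-h<v<h<z_2<u_2<1 & FG/\pi^2&\{v,v\}
\end{array}
\]
Let $\mathsf m$ be the measure given by these densities on the disjoint union of
A--E and of the images of A--D under the change of sign of all coordinates. Let
$Z$ be the set of the $z_i$ present and $S$ the set of the $u_i$ present. Put
$\delta^+=\sum_Zz-\sum_Vv$ and $\delta^-=u_2-u_1$, with $\delta^-=0$ when $S$ is
empty.

\begin{theorem}\label{tJ}
Let $N\to\infty$ with $N_3/N\to h\in(0,1)$. Then $\mu_N^\pm$ converges weakly to
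the image of $\frac14(\delta^\pm)^2\,\mathsf m$ under
\begin{equation}\label{Qw}
Q=\frac\pi2\Bigl(\delta^++\sum_S(1-u)\Bigr),\qquad
\omega=\frac{\pi^2}8\Bigl(\sum_Zz^2-\sum_Vv^2+\sum_S(1-u^2)\Bigr).
\end{equation}
\end{theorem}

In physical terms the $u_i$ are spinons, the $z_i$ are holons and $v$ is an
antiholon. Only A and B reach the range $0<Q<\pi(1-h)/2$ treated in
\cite{AYSK1,AYSK2}.

The proofs use three known tools: Uglov's degeneration of Macdonald polynomials
at a root of unity \cite{U}, a Macdonald analogue of the integral of Alba,
Fateev, Litvinov and Tarnopolsky \cite{AFLT,ARW}, and Polychronakos' freezing
trick \cite{Po}. The observation that joins them is that a ground state can be
enlarged by full levels, and that specializing the added variables gives it back
unchanged. Theorem~\ref{main} is different from the binomial formula of
\cite{KaY}, which is adapted to the hole propagator.

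\section{Definitions}

\subsection{Configurations}
Pairs of integers are ordered lexicographically. For $\eta\in\Z^N$, we call
$\eta_i$ the \emph{level} of particle $i$, and we put $|\eta|=\sum_i\eta_i$ and
\begin{equation}
\rho_i=\#\{j:(\eta_j,j)<(\eta_i,i)\},\qquad \bar\eta_i=\eta_i+k\rho_i .
\end{equation}
The \emph{ranks} $\rho_i$ are $0,\dots,N-1$ in some order. A
\emph{configuration} is an $\eta$ that increases weakly along each bosonic block
and strictly along each fermionic block. For a level $n$ and a colour $s$ let
\[
\rho_\eta(n,s)=\#\{j:(\eta_j,s(j))\leq(n,s)\},\qquad
\bar\eta(n,s)=n+k\rho_\eta(n,s).
\]
The level $n$ is \emph{$s$-open} in $\eta$ if $s$ is bosonic or if no particle
of colour $s$ has level $n$. When $\eta\geq0$, let $\eta^\circ$ be the set of
cells $(i,n)$ such that $0\leq n<\eta_i$ and $n$ is $s(i)$-open. Such a cell has
a leg-length and a hook-length,
\begin{equation}
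l_\eta(i,n)=\rho_i-\rho_\eta(n,s(i))\geq0,\qquad
d_\eta(i,n)=\eta_i-n+k\,l_\eta(i,n).
\end{equation}

A configuration $\gamma$ is a \emph{sea} with centre $c$ if
\begin{enumerate}
\item the levels of each fermionic colour form an interval containing $c$;
\item these intervals are totally ordered by inclusion;
\item every bosonic particle has level $c$.
\end{enumerate}

\subsection{Non-symmetric Jack polynomials}
We recall some facts from \cite{Op,KS}, with the order of the variables of
\cite{KS} reversed. The Cherednik operators
\[
Y_i=x_i\partial_i+k\sum_{j>i}\frac{x_i}{x_i-x_j}(1-\mathcal K_{ij})
+k\sum_{j<i}\frac{x_j}{x_i-x_j}(1-\mathcal K_{ij})+k(i-1)
\]
have an orthogonal basis of joint eigenfunctions $E_\eta=x^\eta+\cdots$, with
$Y_iE_\eta=\bar\eta_iE_\eta$. The operator $H$ differs from
$\sum_i(Y_i-k(N-1)/2)^2$ by a constant, and its eigenvalue on $E_\eta$ is
\begin{equation}\label{energy}
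\sum_i\eta_i^2+k\sum_{i<j}|\eta_i-\eta_j| .
\end{equation}
If $\eta_i=\eta_{i+1}$, then $\mathcal K_{i,i+1}$ fixes $E_\eta$. If
$\eta_i>\eta_{i+1}$ and $\eta'$ is $\eta$ with these two entries exchanged, then
\begin{equation}\label{inter}
E_{\eta'}=\Bigl(\mathcal K_{i,i+1}+\frac k{\bar\eta_i-\bar\eta_{i+1}}\Bigr)E_\eta .
\end{equation}
All the $E_\eta$ arise from $1$ through \eqref{inter}, cyclic shifts of the
variables and multiplications by monomials. Their coefficients are therefore
rational in $k$ and have finite limits as $k\to\infty$.

A \emph{move} replaces $(\eta_i,\eta_j)$ by $(\eta_i+a,\eta_j-a)$, where either
$0<a<\eta_j-\eta_i$, or $a=\eta_j-\eta_i>0$ and $i<j$. The monomials of
$Y_ix^\eta-\bar\eta_ix^\eta$ come from $\eta$ by one move. Hence those of
$E_\eta-x^\eta$ come from $\eta$ by sequences of moves. Put
\begin{equation}\label{ell}
\ell_i=K\eta_i+s(i)-1,
\end{equation}
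and call $\sum_i\ell_i^2$ the \emph{size} of $\eta$. A move changes the size by
$2Ka(Ka-\ell_j+\ell_i)$. This is negative, except for an exchange inside a
block, where it is zero.

\subsection{Jack polynomials with prescribed symmetry}
For a configuration $\eta$, let $m_\eta\in\F$ be the signed sum of the distinct
images of $x^\eta$ under permutations within the blocks. Let $\eta^-$ be $\eta$
with every block reversed. No move from $\eta^-$ is an exchange inside a block.
A suitable multiple of the projection of $E_{\eta^-}$ onto $\F$ is therefore
\begin{equation}\label{tri}
J_\eta=m_\eta+\text{a combination of }m_\nu\text{ of smaller size}.
\end{equation}
By \eqref{inter}, $J_\eta$ is a combination of the $E_\nu$ with $\nu$ a
rearrangement of $\eta$ within the blocks. Thus the $J_\eta$ form an orthogonal
basis of $\F$. They are eigenfunctions of $H$, and of each
$H_s=\sum_{i\in I_s}Y_i$ with eigenvalue
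\[
\epsilon_s(\eta)=\sum_{i\in I_s}\bar\eta_i .
\]
For a bosonic colour followed by a fermionic one, those with $\eta\geq0$ are the
Jack polynomials in superspace.

\begin{lemma}\label{sea}
If $\gamma$ is a sea, then $J_\gamma=m_\gamma$.
\end{lemma}

\begin{proof}
Suppose that $m_\nu$ occurs in $J_\gamma$. By the definition of a move,
$\sum f(\nu_i)\leq\sum f(\gamma_i)$ for every convex $f$. So all the $\nu_i$ lie
in the largest interval of $\gamma$. The colour to which this interval belongs
must then fill it in $\nu$ as well. Deleting that colour from both
configurations preserves the inequalities, and we can repeat the argument. In
the end only bosonic particles remain, and their levels are forced to equal $c$.
\end{proof}

By the rearrangement inequality \cite[Theorem 371]{HLP}, both sums in
\eqref{energy} are minimized by the sea with centre $0$ and intervals
$[-\lfloor(N_s-1)/2\rfloor,\lceil(N_s-1)/2\rceil]$. This sea is a ground state.
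Multiplication by $x_1\cdots x_N$ is unitary and raises all levels by one. So
from now on $\gamma$ is any sea whose levels range over $0,\dots,M-1$, and
$\Psi=m_\gamma$.

\section{The main result}

For each colour $s$ define
\begin{equation}
\Phi_s(X)=\prod_{0\leq n<c}\bigl(X-\bar\gamma(n,s)\bigr)
\prod_{c<n<M}\bigl(\bar\gamma(n,s)-k+\sigma-X\bigr),
\end{equation}
where both products run over the levels that are $s$-open in $\gamma$. For a
configuration $\eta\geq0$ let
\begin{equation}\label{W}
W_\eta(\sigma)=\frac{(-1)^{|\eta|}}{\prod_{\eta^\circ}d_\eta}\,
\prod_{i=1}^N\frac{\Phi_{s(i)}(\bar\eta_i)}
{\Gamma\bigl(M+k(N-1)+\sigma-\bar\eta_i\bigr)},\qquad
c_\eta(\sigma)=\frac{W_\eta(\sigma)}{W_\gamma(\sigma)} .
\end{equation}
The arguments of the Gamma functions attached to the same rank in $\eta$ and in
$\gamma$ differ by an integer. Hence $c_\eta$ is a ratio of products of linear
functions of $k$ and $\sigma$.

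\begin{theorem}\label{main}
For every sea $\gamma$ and every $k>0$ we have, as power series in $x$,
\begin{equation}\label{binom}
\Psi\,\prod_{i=1}^N(1-x_i)^\sigma=\sum_{\eta\geq0}c_\eta(\sigma)\,J_\eta .
\end{equation}
\end{theorem}

For instance, take two fermionic colours, $\gamma=(0,1,2;1)$ and
$\eta=(0,1,3;2)$. Then $\Phi_1=1$ and $\Phi_2(X)=(X-k)(2+3k+\sigma-X)$. The
hook-lengths of $\eta$ are $1+k$, $2+k$ and $1$, and that of $\gamma$ is $1+k$.
The Gamma functions contribute $\sigma(\sigma+1+k)$, and we find
$c_\eta(\sigma)=\sigma(\sigma+k)/(1+k)$.

\begin{remark}
In superspace, take $c=0$ and let $\Lambda$ be the superpartition of $\eta$. The
top power of $\sigma$ in each degree of \eqref{binom} gives
$(x_1+\dots+x_N)^r\Psi/r!=\sum J_\eta/\prod_{\eta^\circ}d_\eta$. The coefficient
on the right is the product formula of \cite{LLN} for
$c^{\mathrm{min}}_{\Lambda'}(1/\alpha)$.
\end{remark}

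The norms are known in other forms \cite{BDF,U}. The form we need comes out of
the same proof.

\begin{proposition}\label{norm}
Up to a factor independent of $\eta\geq0$,
\[
\|J_\eta\|^2=\prod_{\eta^\circ}\frac{d_\eta}{d_\eta+k}\
\prod_i\frac{\Gamma(\bar\eta_i+k+1)}{\Gamma(\bar\eta_i+1)}\
\prod_{\mathrm{bos}}\frac{\bar\eta_j-\bar\eta_i}{\bar\eta_j-\bar\eta_i+k},
\]
where $\prod_{\mathrm{bos}}$ runs over the pairs $i<j$ in a common bosonic block.
\end{proposition}

\begin{corollary}\label{ff}
For all $r\geq1$ and all colours $s$,
\begin{equation}\label{ffeq}
p_r^{(s)}\Psi=-\sum_{|\eta|=|\gamma|+r}
\bigl(\epsilon_s(\eta)-\epsilon_s(\gamma)\bigr)\,c_\eta'(0)\,J_\eta ,
\end{equation}
where $\eta\geq0$, and $c_\eta'(0)=\lim_{\sigma\to0}c_\eta(\sigma)/\sigma$ is
again a product.
\end{corollary}

\begin{proof}
Let $p_r=\sum_ix_i^r$. Differentiating \eqref{binom} at $\sigma=0$ gives
\begin{equation}\label{pr}
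p_r\Psi=-r\sum_{|\eta|=|\gamma|+r}c'_\eta(0)J_\eta .
\end{equation}
Since $p_r$ is symmetric, $[H_s,p_r]=rp_r^{(s)}$. Now apply
$H_s-\epsilon_s(\gamma)$ to \eqref{pr}.
\end{proof}

Complex conjugation sends seas to seas, which takes care of negative $r$.
Together with \eqref{energy} and Proposition~\ref{norm}, the corollary therefore
determines all two-point dynamical correlations of the densities.

We turn to the chains. Reading the colours of a configuration in order of rank
gives a word $w=w_0\cdots w_{N-1}$. Call $d\geq1$ a \emph{descent} if
$w_d<w_{d-1}$, or if $w_d=w_{d-1}$ is fermionic. Let $\des(w)$ be the number of
descents and $\maj(w)$ their sum, and put
\[
E(w)=\sum_{d\text{ descent}}d(N-d).
\]
The level rises by at least one at each descent. We call the configuration
\emph{tight} if it rises by exactly one there and nowhere else. Every word comes
from a tight configuration, unique up to a common shift of the levels. The sea
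$\gamma$ is tight, and we write $w^0$ for its word.

Let $\mathcal R_s$ be the multiset made of the numbers $\rho_\gamma(n,s)$ for
$0\leq n<c$ and $\rho_\gamma(n,s)-1$ for $c<n<M$, with $n$ being $s$-open in
$\gamma$. Put
\[
\nu(w)=\sum_j\bigl(\text{multiplicity of }j\text{ in }\mathcal R_{w_j}\bigr),
\qquad \delta_s(w)=\sum_{w_j=s}j-\sum_{w^0_j=s}j .
\]
Write $[a]=|a|$ for $a\neq0$ and $[0]=1$. Choose a tight $\eta\geq0$ with word
$w$, and let
\begin{equation}\label{U}
U(w)=\prod_i\left(\Bigl(\frac{[N-1-\rho_i]^2(\rho_i+1)}{[\rho_i]}\Bigr)^{\eta_i}
\!\!\prod_{a\in\mathcal R_{s(i)}}\!\![\rho_i-a]^2\right)
\prod_{\eta^\circ}\frac1{[l_\eta](l_\eta+1)}
\prod_{\mathrm{bos}}\frac{\rho_j-\rho_i}{\rho_j-\rho_i+1}.
\end{equation}
Raising all levels by one multiplies this by $\prod_j[N-1-j]^2/[j]^2=1$, so the
choice of $\eta$ does not matter.

\begin{theorem}\label{chain}
Suppose that $N$ does not divide $r$. For all colours $s,s'$ and every function
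$f$, we have in $\F^\circ$
\[
\frac{\langle f(H^\circ)\,p_r^{(s)}\Psi,\ p_r^{(s')}\Psi\rangle}{\langle\Psi,\Psi\rangle}
=\sum_w\delta_s(w)\,\delta_{s'}(w)\,\frac{U(w)}{U(w^0)}\,f\bigl(E(w)\bigr).
\]
The sum runs over the rearrangements $w$ of $w^0$ such that
\begin{equation}\label{select}
\des(w)+\nu(w)=M
\end{equation}
and $\maj(w^0)-\maj(w)\equiv r\pmod N$.
\end{theorem}

For instance, in the $t$--$J$ model with $w^0=1233$ and $r=2$, the words are
$3312$, $1323$ and $2313$. The ratios $U(w)/U(w^0)$ are $1/36$, $2/3$ and $2/9$,
and $\delta_3$ equals $-4$, $-1$ and $-1$. The total weight is $4/3$, which is
indeed the mean of $|x_3^2+x_4^2|^2$ over distinct fourth roots of unity.

\section{Derivation of the binomial formula}

\subsection{An identity on Macdonald polynomials}
We use the notation of \cite[Chapter VI]{Mac}. Thus $P_\lambda(y)$ is the
Macdonald polynomial in $y_1,\dots,y_N$, and $a$ and $l$ are the arm-length and
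leg-length of a cell $(i,j)$. We abbreviate $(z;q)_\infty$ to $(z)_\infty$. The
$P_\lambda$ are orthogonal for the constant term pairing with weight
$\prod_{i\neq j}(y_i/y_j)_\infty/(ty_i/y_j)_\infty$. If it is normalized by
$\langle1,1\rangle'=1$, then \cite[VI.9]{Mac}
\begin{equation}\label{macnorm}
\langle P_\lambda,P_\lambda\rangle'=\prod_{(i,j)\in\lambda}
\frac{1-q^{a+1}t^l}{1-q^at^{l+1}}\cdot\frac{1-q^{j-1}t^{N-i+1}}{1-q^jt^{N-i}} .
\end{equation}

The next identity is a form of the Macdonald AFLT integral
\cite[Corollary 1.5]{ARW}. We prove it in the Appendix.

\begin{identity}\label{aflt}
Let $\mu$ have at most $N+m$ parts. Put $\mathcal L=\{\mu_j+N+m-j\}_{j\leq N+m}$
and $\xi(n)=q^n(t/q)^{\#\{\ell\in\mathcal L:\,\ell<n\}}$, and let
$L>\max\mathcal L$. Then
\[
P_\mu(t^my_1,\dots,t^my_N,t^{m-1},\dots,t,1)\prod_{i=1}^N
\frac{(qy_i)_\infty}{(t^{m+1}y_i)_\infty}=C\sum_\lambda C_\lambda P_\lambda(y),
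\]
where $C$ does not depend on $y$ and
\begin{equation}\label{Cl}
C_\lambda=\prod_{(i,j)\in\lambda}\frac{\xi(L)t^{i-N}-q^j}{1-q^{a+1}t^l}\
\prod_{i=1}^N\ \prod_{\substack{0\leq n<L\\ n\notin\mathcal L}}
\bigl(1-\xi(n)q^{-\lambda_i}t^{i-N}\bigr).
\end{equation}
\end{identity}

\subsection{Connection with Uglov's limit}
In this subsection and the next, all colours are fermionic and $k$ is a positive
integer. We set $t=q^{Kk+1}$ and let $q$ tend to $\zeta=e^{2\pi\mathrm i/K}$.

The numbers $\ell_i$ of \eqref{ell} are now distinct. Define
$\lambda=\lambda(\eta)$ by $\{\lambda_j+N-j\}=\{\ell_i\}$, and let
$\varepsilon_\eta$ be the sign of the permutation that puts the $\ell_i$ in
increasing order. Define a linear map $\Omega$ on $\F$ by
\[
\Omega\, m_\eta=\frac{\det(y_j^{\ell_i})}{\det(y_j^{i-1})}
=\varepsilon_\eta\,s_\lambda(y).
\]
It turns multiplication by a symmetric $f(x)$ into multiplication by
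$f(y_1^K,\dots,y_N^K)$. The following lemma is due to Uglov \cite{U}. We give
the argument in order to fix conventions.

\begin{lemma}\label{uglov}
For $\eta\geq0$ we have $P_{\lambda(\eta)}\to\varepsilon_\eta\,\Omega J_\eta$.
The limit of $\langle P_\lambda,P_\lambda\rangle'$ is $\|J_\eta\|^2$, up to a
factor independent of $\eta$.
\end{lemma}

\begin{proof}
The Macdonald weight tends to
$\prod_{i\neq j}(1-y_i/y_j)(1-y_i^K/y_j^K)^k$, which gives a positive definite
form. Without the $k$-th power, $\Omega$ would be an isometry up to a scalar,
and Schur functions with different block sizes would be orthogonal. The $k$-th
power is a symmetric Laurent polynomial in the $y_i^K$, so both statements hold
for the given $k$.

The size increases strictly along the dominance order. Thus $P_\lambda$ is
$s_\lambda$ minus its projection onto the span of the Schur polynomials of the
same degree and smaller size. This projection is continuous at a positive
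definite Gram matrix. By \eqref{tri}, the limit is
$\varepsilon_\eta\Omega J_\eta$.
\end{proof}

\subsection{Proof in the fermionic case}
Fix a large integer $b$, and let $\gamma'$ be the sea obtained from $\gamma$ by
extending each interval upwards by $b$. Because every interval contains $c$,
this is the same as inserting $b$ full levels at $c$. We apply
Identity~\ref{aflt} with
\[
m=Kb,\qquad\mu=\lambda(\gamma'),\qquad L=K(M+b),
\]
and we put $\sigma=k+b(1+Kk)$.

\emph{The left-hand side.} We have
$(qy)_\infty/(t^{m+1}y)_\infty=(qy;q)_{K\sigma}\to(1-y^K)^\sigma$. By
Lemmas~\ref{sea} and \ref{uglov}, $P_\mu$ tends to the Schur function $s_\mu$.
Its arguments tend to $y_1,\dots,y_N$ and the roots of $R(y)=(y^K-1)^b$.

Let $\mathcal V$ and $\mathcal V'$ be the spans of the monomials $y^{\ell_i}$ of
$\gamma$ and of $\gamma'$. Then $\mathcal V'=R\mathcal V\oplus\mathcal V''$,
where $\mathcal V''$ is spanned by the $b$ lowest monomials of each colour. The
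space $\mathcal V''$ maps isomorphically onto $\mathbb C[y]/(R)$. Write the
alternant of $s_\mu$ in a basis adapted to this sum, with divided differences at
the roots of $R$. It becomes block triangular, and the factor $\prod_iR(y_i)$
cancels against the Vandermonde determinant. The result is a non-zero multiple
of $s_{\lambda(\gamma)}(y)$.

The left-hand side therefore tends to a non-zero multiple of
$\Omega\bigl(\Psi\prod_i(1-x_i)^\sigma\bigr)$. By Lemma~\ref{uglov}, the
coefficient of $J_\eta$ in $\Psi\prod_i(1-x_i)^\sigma$ is
\begin{equation}\label{ratio}
\lim_{q\to\zeta}\ \frac{\varepsilon_\eta\,C_{\lambda(\eta)}}
{\varepsilon_\gamma\,C_{\lambda(\gamma)}} .
\end{equation}

\emph{The right-hand side.} Here a constant means a non-zero quantity
independent of $\eta$. We have $\xi(L)=q^{KT}$, where
$T=M+b+k(N+Kb)=M+k(N-1)+\sigma$. The row of $\lambda$ that belongs to particle
$i$ contributes
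\begin{equation}\label{row}
t^{-\rho_i(\ell_i-\rho_i)}\prod_{\rho_i<j\leq\ell_i}\bigl(q^{KT}-q^{j+Kk\rho_i}\bigr)
\end{equation}
to the first numerator of \eqref{Cl}. Write $q^K=e^{-\epsilon}$. There are three
kinds of factors in \eqref{Cl} that tend to zero.
\begin{enumerate}
\item The factors of \eqref{row} with $j=Kn$ behave as
$-\epsilon(T-n-k\rho_i)$. Apart from the powers of $\epsilon$, their product is
a constant times $(-1)^{|\eta|}/\prod_i\Gamma(T-\bar\eta_i)$.
\item The cells of $\lambda$ with $K\mid a+l+1$ are in bijection with
$\eta^\circ$, and for them $q^{a+1}t^l=q^{Kd_\eta}$. They give the denominators
$\epsilon\,d_\eta$.
\item In the last product of \eqref{Cl}, particle $i$ gets the factor
$\epsilon(\bar\gamma'(n,s(i))-\bar\eta_i)$ from each level $0\leq n<M+b$ that is
$s(i)$-open in $\gamma'$. We have $\bar\gamma'(n,s)=\bar\gamma(n,s)$ for $n<c$,
and $\bar\gamma'(n+b,s)=\bar\gamma(n,s)+\sigma-k$ for $n>c$. Up to a constant
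sign, these factors give $\Phi_{s(i)}(\bar\eta_i)$.
\end{enumerate}
The numbers of factors in (1) and in (2) both differ from $|\eta|$ by fixed
integers, and the number in (3) is fixed. So $\epsilon$ cancels from
\eqref{ratio}.

In the remaining factors we may set $q=t=\zeta$. Those from the last product of
\eqref{Cl} depend only on the colours. Let $\beta(n)$ be the product of the
$1-\zeta^j$ over $1\leq j\leq n$ with $K\nmid j$. Then \eqref{row} leaves a
constant times $\prod_i\zeta^{-\rho_i\ell_i}\beta(\ell_i)$. The numbers $a+l+1$
in the row of particle $i$ are $1,\dots,\ell_i$ with the positive differences
$\ell_i-\ell_j$ removed. Hence the $\beta(\ell_i)$ cancel. Since
$\sum_i\rho_i\ell_i=\sum_{\ell_i>\ell_j}\ell_i$, what is left is a constant
times
\[
\prod_{\ell_i>\ell_j,\ s(i)\neq s(j)}\bigl(\zeta^{-\ell_i}-\zeta^{-\ell_j}\bigr),
\]
which is a constant times $\varepsilon_\eta$.

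Thus \eqref{ratio} equals $c_\eta(\sigma)$. For a given $\eta$, this holds for
every positive integer $k$ and infinitely many $\sigma$. Both the coefficient of
$J_\eta$ and $c_\eta$ are rational in $(k,\sigma)$, so Theorem~\ref{main}
follows in the fermionic case.

In \eqref{macnorm}, a ratio tends to $1$ unless both of its terms vanish. The
first ratios then give $d_\eta/(d_\eta+k)$, as in (2). The second ones give
$(n+k\rho_i+k)/(n+k\rho_i)$, for the same $n$ as in (1). This is
Proposition~\ref{norm} for integer $k$. Ratios of norms are rational in $k$ by
the recursion for the $E_\eta$ \cite{Op}, so it holds for all $k$.

\subsection{Proof in the general case}
Split each bosonic block into colours of one particle each, and regard these as
fermionic. Then $\gamma$ is still a sea. Let $\tilde J_\nu$ be the basis for the
new colours. The polynomial $J_\eta$ is a combination of the $\tilde J_\nu$ with
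$\nu$ a rearrangement of $\eta$ within the bosonic blocks. Among these, $\eta$
has strictly the largest new size. So $\tilde J_\eta$ occurs in $J_\eta$ with
coefficient $1$, and it occurs in no other element of the basis $J$.
Consequently $J_\eta$ and $\tilde J_\eta$ have the same coefficient in
$\Psi\prod_i(1-x_i)^\sigma$.

Formula \eqref{W} is also the same for both sets of colours. Indeed, for a
particle $i$ of a split block, all levels $n<\eta_i$ are open, and the particles
of that block at such a level have index less than $i$. In $\gamma$, all levels
other than $c$ are open for it. This proves Theorem~\ref{main}.

Let $\mathrm{Sym}$ be the sum of all permutations within the bosonic blocks. If
$\nu$ is $\eta$ with these blocks reversed, then $\mathrm{Sym}\,\tilde J_\nu$ is
$J_\eta$ times the order of the stabilizer of $\eta$. Passing from $\nu$ to
$\eta$ by \eqref{inter} gives
\[
\mathrm{Sym}\,\tilde J_\eta=
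\prod_{\mathrm{bos}}\Bigl(1+\frac k{\bar\eta_j-\bar\eta_i}\Bigr)J_\eta ,
\]
where the pairs with $\eta_i=\eta_j$ account for the stabilizer. Take the scalar
product with $J_\eta$ and use
$\langle\tilde J_\eta,J_\eta\rangle=\|\tilde J_\eta\|^2$.
Proposition~\ref{norm} follows. \qed

\section{Proofs of Theorems \ref{chain} and \ref{tJ}}

\subsection{Freezing}
The product $\prod|x_i-x_j|$ is maximal exactly at the regular $N$-gons, which
form one orbit under rotations and permutations. So as $k\to\infty$, the scalar
product of two homogeneous polynomials of equal degree tends to their scalar
product in $\F^\circ$. Let $J_\eta^\circ\in\F^\circ$ be the restriction of
$\lim J_\eta$. These vectors are orthogonal and span $\F^\circ$.

On a regular polygon, $\sum_{j\neq i}(x_i+x_j)/(x_i-x_j)=0$. Dividing \eqref{H}
by $k$ therefore gives
\[
H^\circ J_\eta^\circ=\sum_{i<j}|\eta_i-\eta_j|\,J_\eta^\circ .
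\]
In particular a ground state sea of $H$ gives a ground state of $H^\circ$. For
tight $\eta$ the eigenvalue is $E(w)$, and $|\eta|\equiv-\maj(w)\pmod N$. The
coefficients in \eqref{ffeq} have finite limits by \eqref{tri}. It remains to
compute these limits and those of the norms.

Let $n_0\leq\dots\leq n_{N-1}$ be the levels of $\eta$, and
$g_0\leq\dots\leq g_{N-1}$ those of $\gamma$. In Proposition~\ref{norm}, the
particle of rank $0$ contributes a factor independent of $n_0$. For $j\geq1$,
the Gamma functions of rank $j$ contribute $((j+1)/j)^{n_j-g_j}$ to the limit of
$\|J_\eta\|^2/\|\Psi\|^2$. A cell contributes $l_\eta/(l_\eta+1)$. Some particle
of positive rank has a cell with $l_\eta=0$ exactly when $\eta$ is not tight.
Hence $J_\eta^\circ\neq0$ if and only if $\eta$ is tight.

In $\F^\circ$ we have $p_{r+N}^{(s)}=p_r^{(s)}$, and a shift of all levels
changes $J^\circ_\eta$ only by a sign. So we may take $r$, and with it $n_0$, as
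large as we please. Let $\eta$ be tight. The Gamma functions in $c_\eta(\sigma)$
give
\[
\prod_{j=0}^{N-1}\ \prod_{g_j<n\leq n_j}\bigl(M+\sigma-n+k(N-1-j)\bigr).
\]
The factor with $j=N-1$ and $n=M$ is $\sigma$. After it is removed, $c'_\eta(0)$
is a ratio of factors $a+ka'$ with $a,a'\in\Z$, and the denominator has one
factor more than the numerator. The factors with $a'=0$ are as follows.
\begin{enumerate}
\item The other factors with $j=N-1$, whose product is $\pm(n_{N-1}-M)!$.
\item A total of $\nu(w)$ factors of the $\Phi_s$, each equal to $\pm n_0+O(1)$.
\item In the denominator, the hook-lengths of the particle of rank $0$, whose
product is $n_0!$.
\end{enumerate}
None comes from $\gamma$, because a particle of the colour with the largest
interval lies between any two sites $(n,s)$ and $(n',s)$ of another colour with
$0\leq n<n'<M$.

Since $n_{N-1}-n_0=\des(w)$, we find that $c_\eta'(0)$ has exact order
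$k^{-1-\theta}$, where $\theta=\des(w)+\nu(w)-M$. Now $p_r$ vanishes in
$\F^\circ$, so \eqref{pr} forces $c_\eta'(0)\to0$. Thus $\theta\geq0$. We also
have $(\epsilon_s(\eta)-\epsilon_s(\gamma))/k\to\delta_s(w)$. Only the words
with $\theta=0$ therefore survive in \eqref{ffeq}.

For such a word, replace every factor $a+ka'$ by $[a']$ and include the limit of
the norm. This produces $\delta_s\delta_{s'}U(w)/U(w^0)$. The true weight is
this number times the square of the ratio formed by (1)--(3), and that square
tends to $1$ as $n_0\to\infty$. The weight does not depend on $n_0$, so
Theorem~\ref{chain} is proved. \qed

\subsection{The weights of the $t$--$J$ model}
Write $\up,\dn,0$ for the colours $1,2,3$, and call the first two electrons. The
holes of $w^0=(\up\dn)^{c+1}0^{N_3}(\up\dn)^{M-1-c}$ fill an interval
$\mathcal B=\{b,\dots,e\}$, where $b$ and $N-1-e$ are even. We have
$\mathcal R_\up=\mathcal R_\dn=\emptyset$ and
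\[
\mathcal R_0=\{2,4,\dots,b-2\}\cup\{e+2,e+4,\dots,N-1\}.
\]
In a word $w$, a \emph{pair} is a factor $\up\dn$, and a \emph{single} is an
electron in no pair. Let $\mathcal H$, $S$ and $\mathcal D$ be the sets of
positions of the holes, of the singles and of the first letters of the pairs.
Put $Z=\mathcal H\setminus\mathcal B$ and $V=\mathcal B\setminus\mathcal H$, so
that $|Z|=|V|$. The descents are the non-zero elements of $\mathcal D\cup S$.
Condition \eqref{select} thus reads
\begin{equation}\label{sel2}
\tfrac12|S|+\#\{z\in Z\text{ at even distance from }\mathcal B\}=1 .
\end{equation}

Define $\kappa$ on $\Z$ by $\kappa(1)=\sqrt{2/\pi}$ and
$\kappa(a)\kappa(a+1)=[a]$. By Wallis' formula, and by induction on $a\geq1$,
\begin{equation}\label{wallis}
\kappa(a)\sim\sqrt a\quad(a\to\infty),\qquad
\kappa(1-a)=(2/\pi)^{(-1)^a}\kappa(a).
\end{equation}
Put $\psi(j)=1/\bigl(\kappa(j-b+1)\kappa(e+1-j)\bigr)$. For a finite set $X$,
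let $\Delta(X)$ be the product of the distances between its elements.

\begin{proposition}\label{weights}
If $w$ satisfies \eqref{sel2}, then
\begin{equation}\label{Ufin}
\frac{U(w)}{U(w^0)}=\Xi\cdot
\frac{\Delta(Z)\Delta(V)}{\prod_{z\in Z,\,v\in V}|z-v|}\cdot
\frac{\prod_{z\in Z}\psi(z)}{\prod_{v\in V}\psi(v)} .
\end{equation}
Here $\Xi=1$ if $S=\emptyset$. If $S=\{u_1<u_2\}$, then
\[
\Xi=\frac N{u_2-u_1\mp1}\prod_{u\in S}\frac1{\kappa(u+1)\kappa(N-u)},
\]
with the upper sign when $w_{u_1}=\up$.
\end{proposition}

\begin{proof}
In \eqref{U}, choose $\eta$ so that the first electron has level $1$. The
factors with exponent $\eta_i$ then give
$\prod_{d\in\mathcal D\cup S}(N-1-d)!^2N/[d]$.

The cells of a hole at $j$ put into the denominator
\[
\prod_{\substack{d\in\mathcal D\cup S\\ d<j}}(j-d)(j-d+1)
=\frac{(j+1)!\,\prod_{u\in S,\,u<j}(j-u)}{\prod_{i\in\mathcal H,\,i<j}(j+1-i)} .
\]
The cell at level $0$ of an electron at $j$ gives $[j](j+1)$. The other cells of
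the electrons lie at the levels of the singles. A single at $u$ gives $i-u$ for
each paired position $i>u$. The two singles give the further factor
$(u_2-u_1)(u_2-u_1\mp1)$.

Multiply all this by the two remaining products of \eqref{U}. The factors that
involve both a single and a hole cancel. Up to a constant, we obtain
\[
\Delta(\mathcal H)\prod_{j\in\mathcal H}
\frac{[j]\prod_{a\in\mathcal R_0}[j-a]^2}{j!\,(N-1-j)!}\
\prod_{d\in\mathcal D}\frac{N-1-d}{[d]},
\]
times $N/([u_1][u_2](u_2-u_1\mp1))$ if there are singles. The product over
$\mathcal D$ is the product of $\kappa(N-i)/\kappa(i)$ over all paired positions
$i$. It is therefore a constant times
$\prod_{i\in\mathcal H\cup S}\kappa(i)/\kappa(N-i)$, and the singles now give
$\Xi$. For every $j$, telescoping gives
\[
\frac{\kappa(j)}{\kappa(N-j)}\cdot
\frac{[j]\prod_{a\in\mathcal R_0}[j-a]^2}{j!\,(N-1-j)!}
=\frac{\psi(j)}{\prod_{i\in\mathcal B}[j-i]} .
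\]
Dividing by the value at $\mathcal H=\mathcal B$ yields \eqref{Ufin}.
\end{proof}

For the charge we have $\delta_\up+\delta_\dn=\sum_Vv-\sum_Zz$. For the spin we
have $|\delta_\up-\delta_\dn|=u_2-u_1\mp1$, and this is $0$ if there are no
singles.

\subsection{The thermodynamic limit}
We first list the solutions of \eqref{sel2}. A hole of $Z$ is at even distance
from $\mathcal B$ exactly when an even number of letters lie between it and the
end of the word on its side. The two sides play the same role, and we describe
each case up to reflection.

Suppose that there are no singles. The holes on one side then alternate in
parity, and the outermost one is at even distance. So $Z$ consists of one or two
holes on the same side. If there are two, then $V$ is a pair inside
$\mathcal B$, and we have family B. If there is one, say $z>e$, then $V=\{e\}$.

Suppose that there are two singles. All holes of $Z$ are then at odd distance.
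So exactly one single lies between each of them and the next hole, or the end of
the word, in the outward direction. Hence $|Z|\leq2$.
\begin{itemize}
\item If $Z$ is empty, both singles are on the same side. This is family A.
\item If $|Z|=2$, then $V$ is a pair inside $\mathcal B$. These are families D
and E.
\item If $Z=\{z\}$ with $z>e$, then $u_1<z<u_2$. When $u_1\in\mathcal B$ we have
$V=\{u_1\}$, which is family C. Otherwise a pair straddles an end of
$\mathcal B$, with $V=\{e\}$ if $u_1>e$ and $V=\{b\}$ if $u_1<b$.
\end{itemize}
In each family, a position inside $\mathcal B$ is free, and each position
outside $\mathcal B$ has a prescribed parity. Both colourings of the singles
occur, except that adjacent singles cannot read $\up\dn$.

Now rescale each position $j$ to $2j/N-1$, so that $\mathcal B$ tends to
$[-h,h]$. For a polynomial $f$ of degree at most two, $f(d)$ differs from
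$\frac12f(d-\frac12)+\frac12f(d+\frac12)$ by a constant. We use this to share
the contribution of each pair to $\sum_{\mathcal D\cup S}f$ between its two
letters. The change of this sum from $w^0$ to $w$ is then
$\frac12(\sum_Sf+\sum_Vf-\sum_Zf)$. The error is $O(1)$ for $f(d)=d$ and $O(N)$
for $f(d)=d(N-d)$. This gives \eqref{Qw} up to $O(1/N)$. Also
$(\delta_\up\pm\delta_\dn)^2/N^2\to(\delta^\pm)^2/4$.

By \eqref{wallis}, the sum of $\Xi$ over the two colourings is asymptotic to
$(2/N)^2\,4G$. The other factors of \eqref{Ufin} are asymptotic to
\[
\Bigl(\frac2N\Bigr)^3F\ \text{ in B},\qquad
\frac2N\cdot\frac{2\sqrt{h^2-u_1^2}}{\pi|z_1-u_1|\sqrt{z_1^2-h^2}}\ \text{ in C},\qquad
\Bigl(\frac2N\Bigr)^3\frac{4F}{\pi^2}\ \text{ in D and E}.
\]
The parity conditions contribute $1/4$ in A, B and C, and $1/16$ in D and E. The
sums in Theorem~\ref{chain} are thus Riemann sums for
$\frac14(\delta^\pm)^2\mathsf m$, and their integrands converge uniformly on
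compact subsets of the domains.

It remains to control the boundaries. We have $\kappa(a)\asymp\sqrt{1+|a|}$. So
each integrand is at most a constant times its limit expression, provided that
every difference in it is increased by $1/N$. Put $a_0=h-v$ and $a_i=z_i-h$. The
following bounds hold with constants that depend only on $h$.
\begin{itemize}
\item In A and D, $(\delta^-)^2G\lesssim(1-u_2)^{-1/2}$.
\item In B and D, $F\lesssim(a_0a_1)^{-3/4}a_2^{1/2}(a_0+a_2)^{-2}$. Hence
$(\delta^+)^2F\lesssim(a_0a_1)^{-3/4}$.
\item In D, we also have $F\lesssim\bigl(a_0a_1a_2(u_1-h)\bigr)^{-3/4}$ and
\[
G\lesssim\bigl((z_2-u_1)(u_2-z_2)(1-u_2)\bigr)^{-3/4}.
\]
\item In C, $\delta^+\leq\delta^-$, and both integrands are
$\lesssim\bigl((h-u_1)\,a_1\,(1-u_2)\bigr)^{-1/2}$.
\item In E, $FG\lesssim\bigl((h^2-v^2)\prod_i(z_i^2-h^2)(1-u_i^2)\bigr)^{-3/4}$.
\end{itemize}
Locally, each integrand is thus bounded by a product of powers $-3/4$ of
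independent affine forms. The associated step functions are bounded in
$L^{5/4}$, hence uniformly integrable, and the Riemann sums converge. The words
with $r\equiv0$, which $\mu_N^\pm$ omits, lie within $O(1/N)$ of a hypersurface.
They do not affect the limit.

Finally we bound the three kinds of words in which a pair straddles an end of
$\mathcal B$. For them the factors of \eqref{Ufin} other than $\Xi$ are
$O((Na_1)^{-3/2})$ if $V=\{e\}$, and $O(N^{-3/2}a_1^{-1/2})$ if $V=\{b\}$. The
summation over the hole supplies only one factor $N$. When $V=\{e\}$, the power
$a_1^{-3/2}$ is absorbed by $(\delta^+)^2\lesssim a_1^2$ for the charge. For the
spin it is at most $(a_1(u_1-h))^{-3/4}$. The bounds on $G$ given for D and E
then show that these words contribute $O(N^{-1/2})$. This completes the proof of
Theorem~\ref{tJ}. \qed

\begin{remark}
Two things are not done here. Operators that change the colour of a particle are
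not covered by Corollary~\ref{ff}. And although Corollary~\ref{ff} and
Theorem~\ref{chain} hold at every filling and magnetization, we have taken the
limit $N\to\infty$ only for the $t$--$J$ model in zero field.
\end{remark}

\appendix
\section{A proof of Identity \ref{aflt}}

As in \cite{ARW}, we read the Cauchy identity as a discrete integral. Let $q,t$
be generic, and write $\langle\nu\rangle_n=(q^{\nu_i}t^{n-i})_{i\leq n}$. For a
symmetric Laurent polynomial $f$ in $N$ variables, define the power series in $z$
\[
\phi(f)=\sum_{\ell(\nu)\leq N}(zt^{1-N})^{|\nu|}\,
Q_\nu\langle0\rangle_N\,P_\nu\langle0\rangle_{N+m}\,f\langle\nu\rangle_N .
\]
Put $g_\mu(y)=P_\mu(t^my,t^{m-1},\dots,1)/P_\mu\langle0\rangle_{N+m}$. Let
$\lambda\in\Z^N$ be weakly decreasing, and let $e_i=q^{-\lambda_i}t^{i-N}$. The
function $\bar P_\lambda(y)=P_\lambda(y^{-1})$ is the Macdonald polynomial of
$(-\lambda_N,\dots,-\lambda_1)$. By the evaluation symmetry
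\cite[VI (6.6)]{Mac},
\[
g_\mu\langle\nu\rangle_N=\frac{P_\nu\langle\mu\rangle_{N+m}}{P_\nu\langle0\rangle_{N+m}},
\qquad
\frac{\bar P_\lambda\langle\nu\rangle_N}{\bar P_\lambda\langle0\rangle_N}
=\frac{Q_\nu(t^{N-1}e_1,\dots,t^{N-1}e_N)}{Q_\nu\langle0\rangle_N}.
\]
The Cauchy identity \cite[VI (4.13)]{Mac} now gives
\[
\phi(\bar P_\lambda g_\mu)=\bar P_\lambda\langle0\rangle_N
\prod_i\prod_{\ell\in\mathcal L}\frac{(tze_i\xi(\ell))_\infty}{(ze_i\xi(\ell))_\infty}
=\bar P_\lambda\langle0\rangle_N\prod_i\frac{G_\mu(ze_i)}{(ze_i)_\infty},
\]
where $G_\mu(z)=\prod_{n\geq0,\,n\notin\mathcal L}(1-z\xi(n))$. The second
equality is a telescoping, since $\xi(n+1)/\xi(n)$ is $t$ for $n\in\mathcal L$
and $q$ otherwise.

The quotient $\phi(\bar P_\lambda g_\mu)/\phi(1)$ is rational in $z$ and regular
at $z=1$. The $\bar P_\lambda$ form a basis, so $\phi(f)/\phi(1)$ has a value
$\phi_1(f)$ at $z=1$ for every $f$. We find $\phi_1(\bar P_\lambda g_\mu)=0$ if
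$\lambda_N<0$. Otherwise
\begin{equation}\label{phi1}
\phi_1(\bar P_\lambda g_\mu)=
\frac{\bar P_\lambda\langle0\rangle_N}{\prod_{(i,j)\in\lambda}(1-q^{-j}t^{i-N})}
\prod_i\frac{G_\mu(e_i)}{(t^{m+i})_\infty}.
\end{equation}
Divide \eqref{phi1} by \eqref{macnorm}. Using
$\bar P_\lambda\langle0\rangle_N=t^{(1-N)|\lambda|}P_\lambda\langle0\rangle_N$
and the principal specialization \cite[VI (6.17)]{Mac}, we get
\begin{equation}\label{phi2}
\frac{\phi_1(\bar P_\lambda g_\mu)}{\langle P_\lambda,P_\lambda\rangle'}
=\prod_{(i,j)\in\lambda}\frac{-q^j}{1-q^{a+1}t^l}\
\prod_i\frac{G_\mu(e_i)}{(t^{m+i})_\infty}.
\end{equation}

For $\mu=0$ we have $G_0(z)=(zt^{N+m})_\infty$, and \eqref{phi2} becomes
$\prod_{(i,j)\in\lambda}(t^{m+i}-q^j)/(1-q^{a+1}t^l)$. By
\cite[VI (4.13), (6.17)]{Mac}, this is the coefficient of $P_\lambda$ in
$\Pi=\prod_i(qy_i)_\infty/(t^{m+1}y_i)_\infty$. Hence
$\phi_1(f)=\langle\Pi f,1\rangle'$ on the basis $\bar P_\lambda$, and so for all
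$f$.

It follows that for every $\mu$, \eqref{phi2} is the coefficient of $P_\lambda$
in $\Pi g_\mu$. The factors of $G_\mu(e_i)$ with $n\geq L$ have product
\[
(\xi(L)t^{i-N})_\infty\prod_{j=1}^{\lambda_i}\bigl(1-\xi(L)q^{-j}t^{i-N}\bigr),
\]
which turns \eqref{phi2} into a constant multiple of \eqref{Cl}. \qed

\end{document}
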